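\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sP}{\#\mathrm{P}}

\begin{document}

\title{Lorenz Knots and the Complexity of the Jones Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complexity of the Jones polynomial on Lorenz knots. Its evaluation at a nonzero algebraic number $t$ is $\sP$-hard unless $t$ is a root of unity of order $1$, $2$, $3$, $4$ or $6$. The HOMFLY-PT polynomial of any knot turns out to be an explicit linear combination of the HOMFLY-PT polynomials of polynomially many Lorenz knots. When $q$ is not a root of unity, we also classify the values and $a$-derivatives of the HOMFLY-PT polynomial: all are $\sP$-hard on Lorenz knots, apart from the Alexander polynomial and the constant $1$.
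\end{abstract}

\maketitle

\section{Introduction}

In \cite{BW}, Birman and Williams began the study of Lorenz links, the finite unions of periodic orbits of the geometric Lorenz flow. Lorenz knots are very special. They are fibered, they are closures of positive braids, and they include the torus knots and the algebraic knots. Ghys showed that they are exactly the knots formed by closed orbits of the modular flow \cite{Ghys}, and Birman and Kofman showed that Lorenz links are exactly the closures of the positive braids
\begin{equation}\label{tbraid}
(\sigma_1)^{s_2}(\sigma_1\sigma_2)^{s_3}\cdots(\sigma_1\sigma_2\cdots\sigma_{N-1})^{s_N}
\end{equation}
with $s_j\ge 0$ and $s_N>0$ \cite{BK}.

When only the last exponent is nonzero we get a torus link, and Jones found a closed formula for the Jones polynomial of a torus knot \cite{Jones}. Birman and Kofman observed that the Jones polynomials of other Lorenz links are also atypical: computed examples are sparse and have small coefficients. This raises the problem of whether the Jones polynomial of a Lorenz knot can be found efficiently from the exponents $s_j$. It can when $N$ is bounded \cite{MS}, but to our knowledge the general problem has remained open.

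For arbitrary links, Jaeger, Vertigan and Welsh proved that evaluating the Jones polynomial is $\sP$-hard at all but eight points \cite{JVW}, and Kuperberg proved that at principal roots of unity it is hard even to approximate \cite{Kup}. The first proof uses alternating links and the second uses plat closures of braids that simulate quantum circuits, so neither applies to Lorenz knots. We find that Lorenz knots are nevertheless as hard as arbitrary links. Throughout, a Lorenz link is given by the word (\ref{tbraid}) written out in full, and hardness is with respect to polynomial-time Turing reductions.

\begin{thm}\label{main}
Let $t$ be a nonzero algebraic number. If $t$ is a root of unity of order $1$, $2$, $3$, $4$ or $6$, then the value $V_K(t)$ of the Jones polynomial of a Lorenz knot $K$ can be computed in polynomial time. For every other $t$, computing $V_K(t)$ for Lorenz knots is $\sP$-hard.
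\end{thm}

The first statement holds for all links and is part of \cite{JVW}. The second shows that the torus knot formula has no polynomial-time extension to Lorenz knots, unless every problem in $\sP$ can be solved in polynomial time.

We will work with the HOMFLY-PT polynomial $P_L(a,q)$, normalized to be $1$ on the unknot and to satisfy
\[ aP_{L_+}-a^{-1}P_{L_-}=(q-q^{-1})P_{L_0}. \]
Then $P_L(1,q)$ is the Alexander polynomial, and $V_L(t)=P_L(q^2,q)$ with $t^{1/2}=-q^{-1}$. The passage from arbitrary links to Lorenz links is an identity of polynomials, so it applies to every evaluation at once.

\begin{thm}\label{linear}
There is a polynomial-time algorithm which, given a diagram of an oriented link $L$, produces Lorenz links $L^{(1)},\dots,L^{(d)}$, each with as many components as $L$, and polynomials $p_i\in\Z[a^{\pm1},q^{\pm1}]$ such that
\[ P_L=\sum_{i=1}^{d}p_i\,P_{L^{(i)}}. \]
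\end{thm}

For the Jones polynomial at a root of unity, one Lorenz knot is enough.

\begin{thm}\label{roots}
Fix $\rho\ge3$. There is a polynomial-time algorithm which, given a diagram of a knot $K$, produces a Lorenz knot $K'$ with $V_{K'}(t)=V_K(t)$ for every primitive $\rho$-th root of unity $t$.
\end{thm}

Combining this with Kuperberg's theorem gives the following corollary.

\begin{cor}\label{approx}
Let $t=e^{2\pi i/\rho}$ with $\rho=5$ or $\rho\ge7$, and fix real numbers $0<x<y$. Given a Lorenz knot $K$ with either $|V_K(t)|<x$ or $|V_K(t)|>y$, it is $\sP$-hard to decide which inequality holds.
\end{cor}

One might still hope to compute the part of $P_K$ which lies closest to the Alexander polynomial. Two similar expansions are known to be tractable. Each fixed coefficient of $P_K$ in powers of $q-q^{-1}$ can be computed in polynomial time, by a result of Vertigan \cite{Prz}, and so can the first correction to the Alexander polynomial inside the colored Jones function \cite{BV}. Our last theorem shows that the expansion in powers of $a-1$ behaves differently, since already its linear term is hard.

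\begin{thm}\label{jets}
Fix an integer $k\ge0$ and nonzero algebraic numbers $a_0$ and $q$, where $q$ is not a root of unity. If $k=0$ and $a_0^2\in\{1,q^2,q^{-2}\}$, then
\[ \frac{\partial^kP_K}{\partial a^k}(a_0,q) \]
can be computed in polynomial time. In every other case, computing it for Lorenz knots $K$ is $\sP$-hard.
\end{thm}

For $k=0$ and arbitrary links, the hard evaluations were classified by Vertigan (see \cite{Welsh}). We do not classify the derivatives when $q$ is a root of unity.

The proofs have two main steps. We first write any link in the form (\ref{tbraid}), with polynomial size but with some exponents negative. That every link has such a form is known: it was shown by de Paiva, Hui and Rodr\'iguez-Migueles \cite{PHR}, following Ghrist's discovery of universal templates \cite{Ghrist}. We give a direct construction because we need the size bound. We then add $r$ full twists to every factor simultaneously. For large $r$ the result is a Lorenz link, and its polynomial satisfies a linear recurrence in $r$ of only polynomial order, which we run back to $r=0$. Expanding the Jones polynomial of a twist family in eigenvalues of the full twist goes back to \cite{Jones,CK}, and interpolation in a twisting parameter is the method of \cite{JVW}.

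\section{Background and Notation}

\subsection{Braids and Lorenz Links}

Let $B_n$ be the braid group, with positive generators $\sigma_1,\dots,\sigma_{n-1}$. Words are read from left to right, and $B_j\subset B_n$ acts on the first $j$ strands. We write $\widehat\beta$ for the closure of $\beta$ and $w(\beta)$ for its exponent sum. Put
\[ \delta_1=1,\qquad \delta_j=\sigma_1\sigma_2\cdots\sigma_{j-1}, \]
and let $\Delta_j$ be the positive half twist on $j$ strands. The full twist $\Delta_j^2=\delta_j^{\,j}$ is a pure braid, is central in $B_j$, and has exponent sum $j(j-1)$.

\begin{defn}
For integers $s_2,\dots,s_N$ of any sign, $T(s_2,\dots,s_N)$ is the closure of $\delta_2^{s_2}\delta_3^{s_3}\cdots\delta_N^{s_N}\in B_N$.
\end{defn}

The only fact about Lorenz links that we need is the following.

\begin{thm}[Birman--Kofman \cite{BK}]\label{bk}
If all $s_j$ are positive, then $T(s_2,\dots,s_N)$ is a Lorenz link.
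\end{thm}

A \emph{permutation braid} is a positive braid in which any two strands cross at most once. It is determined by its permutation, and is represented by any reduced word for that permutation. The braids $\sigma_i$, $\Delta_n$ and $\Delta_n\sigma_i^{-1}$ are permutation braids.

A link diagram can be converted to a closed braid in polynomial time \cite{Vogel}, and hence also to the plat closure of a braid.

\subsection{The Hecke Algebra}\label{hecke}

The facts in this section can be found, up to a change of variables, in \cite{Jones}.

Let $H_n$ be the quotient of $\Q(q)[B_n]$ by the relations $(\sigma_i-q)(\sigma_i+q^{-1})=0$. It is split semisimple. Its irreducible modules $S_\lambda$ are indexed by the partitions $\lambda$ of $n$, with $\sigma_i$ acting by $q$ on $S_{(n)}$. We write $\chi_\lambda$ for the character of $S_\lambda$.

The box $x$ in row $i$ and column $j$ of $\lambda$ has content $c(x)=j-i$, and we denote its hook length by $h(x)$. Let $c(\lambda)$ be the sum of the contents, so that $|c(\lambda)|\le\binom n2$. The full twist $\Delta_n^2$ acts on $S_\lambda$ by the scalar $q^{2c(\lambda)}$. For $\beta\in B_n$, Ocneanu's formula reads
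\begin{equation}\label{trace}
P_{\widehat\beta}(a,q)=a^{-w(\beta)}\sum_{\lambda}W_\lambda(a)\,\chi_\lambda(\beta),
\end{equation}
where
\begin{equation}\label{weight}
W_\lambda(a)=\frac{q-q^{-1}}{a-a^{-1}}\prod_{x\in\lambda}\frac{aq^{c(x)}-a^{-1}q^{-c(x)}}{q^{h(x)}-q^{-h(x)}}.
\end{equation}
The box $(1,1)$ cancels the denominator $a-a^{-1}$, so $W_\lambda$ is a Laurent polynomial in $a$.

All of this remains true when $q$ is specialized to a nonzero complex number which is not a root of unity. In both settings, induction and restriction follow the same rules as for the symmetric groups.

\subsection{Counting Problems}

Whenever algebraic parameters are fixed, we fix a number field containing them and write its elements in a basis over $\Q$. We will reduce from two known hard problems.

\begin{thm}[Jaeger--Vertigan--Welsh \cite{JVW}, Vertigan \cite{Vertigan}]\label{jvw}
Let $t$ be a nonzero algebraic number with a chosen square root. Computing $V_L(t)$ from a link diagram takes polynomial time if $t$ is a root of unity of order $1$, $2$, $3$, $4$ or $6$, and is $\sP$-hard otherwise.
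\end{thm}

\begin{thm}[Kuperberg \cite{Kup}]\label{kup}
Let $t=e^{2\pi i/\rho}$ with $\rho=5$ or $\rho\ge7$, and let $0<x<y$. Given a diagram of a knot $K$ with either $|V_K(t)|<x$ or $|V_K(t)|>y$, it is $\sP$-hard to decide which inequality holds.
\end{thm}

We will also use the following standard form of interpolation.

\begin{lem}\label{interp}
Fix a number field $F$ and an integer $k\ge0$. Let $x_1,\dots,x_d\in F$ be distinct and nonzero, and suppose that
\[ u(r)=\sum_{i=1}^d g_i(r)\,x_i^{\,r}\qquad(r\in\Z), \]
where the $g_i\in F[r]$ have degree at most $k$. Then the $g_i$ can be computed in polynomial time from the $x_i$, an integer $r_0\ge0$ written in unary, and the values $u(r)$ for $r_0\le r<r_0+d(k+1)$.
\end{lem}

\begin{proof}
The given values yield a square linear system of polynomial size for the coefficients of the $g_i$, so it suffices to show that this system is nonsingular. The sequence $u$ satisfies the recurrence with characteristic polynomial $\prod_i(X-x_i)^{k+1}$, whose leading and constant coefficients are nonzero. If the given values vanish, then $u$ vanishes identically. The functions $r^jx_i^{\,r}$ are linearly independent, so every $g_i$ is zero.
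\end{proof}

\section{Presentations with Negative Exponents}

We begin with permutation braids, which can be put in the required form without changing the braid.

\begin{lem}\label{perm}
Every permutation braid in $B_N$ equals $\delta_2^{s_2}\cdots\delta_N^{s_N}$ for some integers with $|s_j|<N$. These integers can be found in polynomial time.
\end{lem}

\begin{proof}
For $0\le u\le j$ let $b_{j,u}=\sigma_j\sigma_{j-1}\cdots\sigma_{j-u+1}$, a word with $u$ letters. We claim that
\begin{equation}\label{coset}
\delta_{j+1}^{\,u}=\delta_j^{\,u}\,b_{j,u}.
\end{equation}
This is clear for $u=0$. The braid relations give $\sigma_{i+1}\delta_{j+1}=\delta_{j+1}\sigma_i$ for $1\le i<j$, and $\delta_{j+1}=\delta_j\sigma_j$. So if (\ref{coset}) holds for some $u<j$, then
\[ \delta_{j+1}^{\,u+1}=\delta_j^{\,u}\,\sigma_j\cdots\sigma_{j-u+1}\,\delta_{j+1}
=\delta_j^{\,u}\,\delta_{j+1}\,\sigma_{j-1}\cdots\sigma_{j-u}=\delta_j^{\,u+1}\,b_{j,u+1}. \]

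Every permutation of $N$ letters has a reduced word of the form $b_{1,u_1}b_{2,u_2}\cdots b_{N-1,u_{N-1}}$, which insertion sort finds in polynomial time. By (\ref{coset}), the corresponding permutation braid is
\[ \delta_2^{\,u_1-u_2}\,\delta_3^{\,u_2-u_3}\cdots\delta_{N-1}^{\,u_{N-2}-u_{N-1}}\,\delta_N^{\,u_{N-1}}. \qedhere \]
\end{proof}

A general braid will be cut into permutation braids, which we then place side by side.

\begin{thm}\label{present}
Let $\beta\in B_n$ be a word of length $l$, with $n\ge2$ and $l\ge1$. In polynomial time one can find $N\le2nl$ and integers $s_j$ with $|s_j|\le5nl$ such that
\[ \widehat\beta=T(s_2,\dots,s_N) \]
as oriented links.
\end{thm}

\begin{proof}
Suppose that $\beta$ has $g$ negative letters. Replace each $\sigma_i^{-1}$ by the product $\Delta_n\cdot(\Delta_n\sigma_i^{-1})$. Since $\Delta_n^2$ is central, we obtain
\[ \beta\Delta_n^{2g}=\gamma_1\gamma_2\cdots\gamma_v,\qquad v=l+g, \]
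where each $\gamma_i$ is a permutation braid.

Put $N=nv$, and divide the $N$ strands into $v$ consecutive blocks of $n$. Let $Y\in B_N$ be obtained from $\sigma_1\cdots\sigma_{v-1}\in B_v$ by replacing every strand with $n$ parallel strands. Thus $Y$ carries the first block across all the others to position $v$, and moves every other block down by one position. Define
\[ \Gamma=(\gamma_v\otimes\gamma_{v-1}\otimes\cdots\otimes\gamma_1)\,Y, \]
where $\otimes$ places braids side by side. Two strands which start in the same block can cross only inside one $\gamma_i$. Two strands which start in different blocks can cross only inside $Y$, and do so at most once. Hence $\Gamma$ is a permutation braid.

For an integer $f$, consider the closure of $\Delta_n^{-2f}\Gamma$, where $\Delta_n$ acts on the first block. The blocks join into a single ribbon. Starting at block $v$, this ribbon passes through $\gamma_1,\gamma_2,\dots,\gamma_v$ in order, and also through $\Delta_n^{-2f}$. Its core is the closure of $\sigma_1\cdots\sigma_{v-1}$, an unknot diagram with $v-1$ positive curls. Removing a positive curl from the ribbon inserts one positive full twist. The link is therefore the closure of the $n$-braid
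\[ \gamma_1\cdots\gamma_v\,\Delta_n^{2(v-1-f)}=\beta\,\Delta_n^{2(g+v-1-f)}. \]
We take $f=g+v-1\le3l$, so that this link is $\widehat\beta$.

Now write $\Gamma$ as in Lemma \ref{perm}. The braid $\Delta_n^{-2f}=\delta_n^{-nf}$ commutes with $\delta_2,\dots,\delta_n$, so multiplying by it on the left just subtracts $nf$ from the exponent of $\delta_n$. The resulting exponents have absolute value at most $N+nf\le5nl$.
\end{proof}

\section{The Twist Family of a Link}

Given a link $L$, apply Theorem \ref{present} to write $L=T(s_2,\dots,s_N)$. For $r\in\Z$, define
\[ L[r]=T(s_2+2r,\;s_3+3r,\;\dots,\;s_N+Nr). \]
Then $L[0]=L$. Full twists are pure braids, so every $L[r]$ has the same number of components as $L$. If $r_0=1+\max_j|s_j|$, then $L[r]$ is a Lorenz link for all $r\ge r_0$, by Theorem \ref{bk}. Its braid word has length polynomial in $r$ and in the size of the diagram of $L$.

\subsection{The Recurrence}

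Although we twist in $N-1$ places, all the eigenvalues involved are powers of $q$ with small exponents. Only polynomially many different products of them can occur.

\begin{lem}\label{expsum}
Let $E=\binom{N+1}3$. There are Laurent polynomials $C_e(a)$ over $\Q(q)$, independent of $r$, such that
\begin{equation}\label{family}
P_{L[r]}=\sum_{e=-E}^{E}C_e(a)\,\bigl(a^{-2E}q^{2e}\bigr)^r\qquad(r\in\Z).
\end{equation}
The same holds when $q$ is specialized to a nonzero complex number which is not a root of unity.
\end{lem}

\begin{proof}
For a partition $\mu$ of $j$, let $z_\mu$ be the corresponding central idempotent of $H_j$, viewed in $H_N$. Since $\delta_j^{\,j}=\Delta_j^2$,
\[ \delta_j^{\,s_j+jr}=\sum_{\mu\vdash j}q^{2c(\mu)r}\,z_\mu\,\delta_j^{\,s_j}. \]
Multiply these expressions in order for $j=2,\dots,N$. Each term is an element of $H_N$ independent of $r$, times $q^{2er}$ for an integer $e$ with
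\[ |e|\le\sum_{j=2}^N\binom j2=E. \]
The exponent sum of the braid increases by $\sum_j j(j-1)=2E$ when $r$ increases by one. The lemma now follows from (\ref{trace}), because the characters are linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $R=\Z[a^{\pm1},q^{\pm1}]$, let $d=2E+1$, and put
\[ \Phi(X)=\prod_{e=-E}^E\bigl(X-a^{-2E}q^{2e}\bigr)\in R[X]. \]
This polynomial is monic, and its constant term is a unit of $R$. So $X$ is invertible modulo $\Phi$, and there are $p_i\in R$ with
\[ X^{-r_0}\equiv\sum_{i=1}^{d}p_iX^{i-1}\pmod\Phi. \]
Every root $x$ of $\Phi$ satisfies $1=\sum_ip_i\,x^{r_0+i-1}$. By (\ref{family}),
\[ P_L=\sum_{i=1}^dp_i\,P_{L[r_0+i-1]}, \]
and the links on the right are Lorenz links of polynomial size.

To compute the $p_i$, start from $1$ and multiply $r_0$ times by $X^{-1}$, reducing modulo $\Phi$ each time. One step changes the exponents of $a$ and $q$ by $O(E^2)$, and multiplies the sum of the absolute values of all integer coefficients by at most $2^d$. Since $r_0$ and $E$ are polynomially bounded, the computation takes polynomial time.
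\end{proof}

\subsection{Roots of Unity}

At a root of unity, the values of the Jones polynomial along the twist family are periodic. To see this we need a unitary representation, since the Hecke algebra itself is no longer semisimple.

\begin{proof}[Proof of Theorem \ref{roots}]
Let $t=e^{2\pi i/\rho}$, and choose $q$ with $q^{-2}=t$. By \cite{JonesIndex,Jones}, there is a finite-dimensional $C^*$-algebra with orthogonal projections $e_1,\dots,e_{N-1}$ and a trace $\operatorname{tr}$ such that
\[ \pi(\sigma_i)=q-(q+q^{-1})e_i \]
defines a representation of $B_N$, and
\begin{equation}\label{cstar}
V_{\widehat\beta}(t)=t^{w(\beta)}(q+q^{-1})^{N-1}\operatorname{tr}\pi(\beta).
\end{equation}
The operators $\pi(\sigma_i)$ satisfy the Hecke relation, and they are unitary because $|q|=1$.

For generic $q$, the identity
\[ \prod_{|e|\le\binom j2}\bigl(\Delta_j^2-q^{2e}\bigr)=0 \]
holds in $H_j$. The Hecke algebra over $\Z[q^{\pm1}]$ is a free module, so the identity holds there too, and hence after every specialization. Thus the eigenvalues of $\pi(\Delta_j^2)$ are $\rho$-th roots of unity. A unitary operator is diagonalizable, so $\pi(\Delta_j^2)^\rho=1$.

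Let $r$ be the least multiple of $\rho$ with $r\ge r_0$, and put $K'=K[r]$. The braids of $K[r]$ and $K[0]$ have the same image under $\pi$, and their exponent sums agree modulo $\rho$. By (\ref{cstar}), $V_{K'}(t)=V_K(t)$. Both Jones polynomials have integer coefficients and integer exponents, so they also agree at every Galois conjugate of $t$.
\end{proof}

Corollary \ref{approx} follows at once from Theorem \ref{kup}.

\subsubsection{An Example: The Left Handed Trefoil}

The left handed trefoil is $K=T(-3)$, and $K[r]$ is the $(2,2r-3)$ torus knot. For $\rho=5$ we take $r=5$, so $K'$ is the $(2,7)$ torus knot. We have
\[ V_K=t^{-1}+t^{-3}-t^{-4},\qquad V_{K'}=t^3+t^5-t^6+t^7-t^8+t^9-t^{10}. \]
When $t^5=1$, both are equal to $t^4+t^2-t$.

\section{Values and Derivatives}

In this section we prove Theorems \ref{jets} and \ref{main}. Fix $k$, $a_0$ and $q$ as in Theorem \ref{jets}. For a Laurent polynomial $f(a)$, write
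\[ \ell(f)=f^{(k)}(a_0). \]
The Leibniz rule gives, for every integer $u$,
\begin{equation}\label{leibniz}
\ell(a^uf)=a_0^{\,u}\sum_{i=0}^k\binom ki\,u(u-1)\cdots(u-i+1)\,a_0^{-i}f^{(k-i)}(a_0).
\end{equation}
The sum is a polynomial in $u$ of degree at most $k$. If $f$ vanishes to order exactly $\nu\le k$ at $a_0$, then this polynomial is nonzero, of degree $k-\nu$.

We will use $\ell$ to isolate the term $\lambda=(m,m)$ of (\ref{trace}), from which the Jones polynomial of an arbitrary link can be read off.

\subsection{Plat Closures}

Let $n=2m$. The plat closure of $\beta\in B_n$ is obtained by joining the points $2i-1$ and $2i$ at each end of the braid, for $i=1,\dots,m$. We call $\{2i-1,2i\}$ the $i$-th pair. Since we may only evaluate $\ell(P_K)$ on knots, we need the ordinary closure of $\beta$ to be connected.

\begin{lem}\label{euler}
Given $\beta\in B_{2m}$, one can find in polynomial time a braid in $B_{2m}$ whose plat closure is isotopic to that of $\beta$ and whose ordinary closure is a knot.
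\end{lem}

\begin{proof}
The plat closure does not change if we append $\sigma_{2i-1}$, which twists one cap, or $\sigma_{2i}\sigma_{2i-1}\sigma_{2i+1}\sigma_{2i}$, which passes one cap over the next.

The strands of $\beta$ form a $2$-regular bipartite multigraph between the pairs at the start and the pairs at the end. Choose a perfect matching in this graph. Appending braids of the second kind, we can reorder the final pairs so that the matching joins pair $i$ to pair $i+1$ modulo $m$.

Now identify each initial pair with the final pair in the same position. The strands become the edges of a connected directed graph in which every vertex has two incoming and two outgoing edges. Choose an Euler circuit. At vertex $i$ it matches the incoming edges with the outgoing edges in one of two ways, and we realize this matching by appending $\sigma_{2i-1}$ if necessary. The ordinary closure then follows the Euler circuit, so it is a knot.
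\end{proof}

Put $U_i=q-\sigma_i\in H_n$. Then $U_i/(q+q^{-1})$ is the projection onto the $-q^{-1}$ eigenspace of $\sigma_i$. The module $S_{(m,m)}$ is the Temperley--Lieb module spanned by the crossingless matchings of $2m$ points, in which $U_i$ acts by a cap and a cup, and a closed loop has the value $q+q^{-1}$ \cite{Jones,Kauffman}.

\begin{lem}\label{plat}
Orient the plat closure of $\beta\in B_{2m}$ to obtain a diagram of a link $L$, and let $w'$ be the writhe of this diagram. With $t^{1/2}=-q^{-1}$,
\[ \chi_{(m,m)}(\beta\,U_1U_3\cdots U_{2m-1})=(-q)^{(w(\beta)+3w')/2}\,(q+q^{-1})\,V_L(t). \]
\end{lem}

\begin{proof}
The operator $U_1U_3\cdots U_{2m-1}$ has rank one on $S_{(m,m)}$. It closes a matching with $m$ adjacent caps and then creates $m$ adjacent cups. The trace is therefore the evaluation of the plat closure under the rules $\sigma_i^{\pm1}=q^{\pm1}-U_i$.

Choose $A$ with $A^2=-q$. Then $q+q^{-1}=-A^2-A^{-2}$ and
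\[ q^{\pm1}-U_i=(-A)^{\pm1}\bigl(A^{\pm1}+A^{\mp1}U_i\bigr). \]
So the trace is $(-A)^{w(\beta)}(q+q^{-1})$ times the Kauffman bracket of the diagram. By \cite{Kauffman}, this bracket is $(-A)^{3w'}V_L(t)$ with $t^{1/2}=A^{-2}$. Finally, $w(\beta)+3w'$ is even, because $w(\beta)$ and $w'$ both have the parity of the number of crossings.
\end{proof}

\subsection{Isolating One Character}

Assume that $m\ge2$, and define the pure braid
\[ \Omega=\Delta_n^2\,(\sigma_1\sigma_3\cdots\sigma_{n-1})^{-2n^2}. \]

\begin{lem}\label{top}
The braid $\Omega$ acts diagonalizably on every $S_\lambda$, with eigenvalues $q^{2e}$ for integers $|e|\le n^3$. Let
\[ e_0=c\bigl((m,m)\bigr)+mn^2. \]
The eigenvalue $q^{2e_0}$ occurs only in $S_{(m,m)}$, where the projection onto its eigenspace is
\[ (q+q^{-1})^{-m}\,U_1U_3\cdots U_{n-1}. \]
\end{lem}

\begin{proof}
The operators $\sigma_1,\sigma_3,\dots,\sigma_{n-1}$ commute and are diagonalizable. Consider a joint eigenspace in $S_\lambda$ on which $b$ of them act by $q$ and the other $m-b$ act by $-q^{-1}$. There $\Omega$ acts by $q^{2e}$, where
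\[ e=c(\lambda)+(m-2b)n^2. \]
In particular $|e|\le n^3$. Different integers $e$ give different eigenvalues, because $q$ is not a root of unity.

We have $c((m,m))=m(m-2)\ge0$. So if $b\ge1$, then $e\le\binom n2+(m-2)n^2<e_0$.

If $b=0$, then $S_\lambda$ occurs in the module induced from $m$ copies of $S_{(1,1)}$. By Pieri's rule, $\lambda$ is built by adding $m$ vertical strips, so $\lambda_1\le m$. The partition $(m,m)$ dominates every such $\lambda$. Moving a box to a higher row strictly increases $c$, so $c(\lambda)\le c((m,m))$, with equality only when $\lambda=(m,m)$.

Thus $e=e_0$ exactly when $\lambda=(m,m)$ and $b=0$, and the stated operator is the projection onto this joint eigenspace.
\end{proof}

\subsection{The Reduction}

\begin{proof}[Proof of Theorem \ref{jets}]
For a knot $K$, the polynomial $P_K(\pm1,q)$ is the Alexander polynomial, which is a determinant of polynomial size. Also $P_K(a_0,q)=1$ when $a_0^2=q^{\pm2}$. This proves the first statement. From now on, assume that $k\ge1$ or that $a_0^2\notin\{1,q^2,q^{-2}\}$.

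The polynomial $P_K$ depends on $q$ only through $q-q^{-1}$, so we may replace $q$ by $-q^{-1}$ without changing the problem. Since $q$ is not a root of unity, we can use this freedom to arrange that
\begin{equation}\label{wlog}
a_0^2\notin\{q^{-2},q^{-4},q^{-6},\dots\}.
\end{equation}
By (\ref{weight}), $W_{(m,m)}(a)$ is a nonzero constant times
\[ \prod_{c=1}^{m-1}\bigl(aq^c-a^{-1}q^{-c}\bigr)\prod_{c=-1}^{m-2}\bigl(aq^c-a^{-1}q^{-c}\bigr). \]
The factor with index $c$ has simple zeros where $a^2=q^{-2c}$. By (\ref{wlog}), only the factors with $c=-1$ or $c=0$ can vanish at $a_0$, and each of these appears once. So $W_{(m,m)}$ has a simple zero at $a_0$ if $a_0^2\in\{1,q^2\}$, and does not vanish there otherwise. In either case, its order of vanishing is at most $k$.

\medskip
\noindent\textbf{Arbitrary knots:} We first show that an oracle for $\ell(P_K)$ on all knots computes $V_L(q^{-2})$ for all links $L$. The latter problem is $\sP$-hard by Theorem \ref{jvw}.

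Write $L$ as the plat closure of $\beta\in B_n$, with $n=2m$ and $m\ge2$. By Lemma \ref{euler}, we may assume that $\widehat\beta$ is a knot. Replacing $\beta$ by $\beta\sigma_1^{2j}$ preserves both properties and adds $2j$ to $w(\beta)$. The polynomial in (\ref{leibniz}) for $f=W_{(m,m)}$ is nonzero and has at most $k$ roots. After trying $j=0,\dots,k$, we may therefore also assume that
\[ \eta=\ell\bigl(a^{-w(\beta)}W_{(m,m)}(a)\bigr)\ne0. \]
The number $\eta$ can be computed in polynomial time from (\ref{weight}).

Let $J_r$ be the closure of $\beta\Omega^r$. It is a knot because $\Omega$ is pure. By (\ref{trace}) and Lemma \ref{top},
\[ P_{J_r}=\sum_{|e|\le n^3}D_e(a)\,\bigl(a^{-w(\Omega)}q^{2e}\bigr)^r, \]
where the $D_e$ are Laurent polynomials independent of $r$, and
\[ D_{e_0}(a)=a^{-w(\beta)}\,W_{(m,m)}(a)\,(q+q^{-1})^{-m}\,\chi_{(m,m)}(\beta\,U_1U_3\cdots U_{n-1}). \]
Applying (\ref{leibniz}) gives
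\[ \ell(P_{J_r})=\sum_{|e|\le n^3}g_e(r)\,\bigl(a_0^{-w(\Omega)}q^{2e}\bigr)^r, \]
where $g_e$ is a polynomial of degree at most $k$ with $g_e(0)=\ell(D_e)$. The bases of these exponentials are distinct and have polynomial bit size. By Lemma \ref{interp}, polynomially many queries on knots $J_r$ of polynomial size determine
\[ g_{e_0}(0)=\eta\,(q+q^{-1})^{-m}\,\chi_{(m,m)}(\beta\,U_1U_3\cdots U_{n-1}). \]
Since $\eta\ne0$, Lemma \ref{plat} now yields $V_L(q^{-2})$.

\medskip
\noindent\textbf{Lorenz knots:} It remains to compute $\ell(P_K)$ for an arbitrary knot $K$ using an oracle for Lorenz knots. Apply $\ell$ to the identity (\ref{family}) for the twist family of $K$. By (\ref{leibniz}),
\[ \ell(P_{K[r]})=\sum_{e=-E}^E\tilde g_e(r)\,\bigl(a_0^{-2E}q^{2e}\bigr)^r, \]
where the $\tilde g_e$ are polynomials of degree at most $k$. For $r\ge r_0$, the knot $K[r]$ is a Lorenz knot. By Lemma \ref{interp}, the values for $r_0\le r<r_0+(2E+1)(k+1)$ determine all the $\tilde g_e$ in polynomial time. Setting $r=0$ gives $\ell(P_K)$.
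\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The polynomial-time cases are contained in Theorem \ref{jvw}.

Suppose that $t$ is a root of unity of any other order $\rho$. Then $\rho=5$ or $\rho\ge7$. For a knot $K$, the exact value $V_K(t)$ determines $V_K(e^{2\pi i/\rho})$ by Galois conjugation, so the problem is $\sP$-hard by Corollary \ref{approx}.

If $t$ is not a root of unity, choose $q$ with $q^{-2}=t$. Then $V_K(t)=P_K(q^2,q)$ and $q^4\notin\{1,q^2,q^{-2}\}$, so Theorem \ref{jets} applies with $k=0$ and $a_0=q^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} D. Bar-Natan and R. van der Veen, \emph{A polynomial time knot polynomial}, Proc. Amer. Math. Soc. 147 (2019), 377--397.

\bibitem{BK} J. Birman and I. Kofman, \emph{A new twist on Lorenz links}, J. Topol. 2 (2009), 227--248.

\bibitem{BW} J. Birman and R. F. Williams, \emph{Knotted periodic orbits in dynamical systems I: Lorenz's equations}, Topology 22 (1983), 47--82.

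\bibitem{CK} A. Champanerkar and I. Kofman, \emph{On the Mahler measure of Jones polynomials under twisting}, Algebr. Geom. Topol. 5 (2005), 1--22.

\bibitem{PHR} T. de Paiva, C. O. Y. Hui and J. A. Rodr\'iguez-Migueles, \emph{Volumes, Lorenz-like templates, and braids}, preprint, 2024.

\bibitem{Ghrist} R. Ghrist, \emph{Branched two-manifolds supporting all links}, Topology 36 (1997), 423--448.

\bibitem{Ghys} \'E. Ghys, \emph{Knots and dynamics}, International Congress of Mathematicians, Vol. I, Eur. Math. Soc., 2007, 247--277.

\bibitem{JVW} F. Jaeger, D. L. Vertigan and D. J. A. Welsh, \emph{On the computational complexity of the Jones and Tutte polynomials}, Math. Proc. Cambridge Philos. Soc. 108 (1990), 35--53.

\bibitem{JonesIndex} V. F. R. Jones, \emph{Index for subfactors}, Invent. Math. 72 (1983), 1--25.

\bibitem{Jones} V. F. R. Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987), 335--388.

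\bibitem{Kauffman} L. H. Kauffman, \emph{State models and the Jones polynomial}, Topology 26 (1987), 395--407.

\bibitem{Kup} G. Kuperberg, \emph{How hard is it to approximate the Jones polynomial?}, Theory Comput. 11 (2015), 183--219.

\bibitem{MS} H. R. Morton and H. B. Short, \emph{Calculating the 2-variable polynomial for knots presented as closed braids}, J. Algorithms 11 (1990), 117--131.

\bibitem{Prz} J. H. Przytycki, \emph{The first coefficient of Homflypt and Kauffman polynomials: Vertigan proof of polynomial complexity using dynamic programming}, Contemp. Math. 689, Amer. Math. Soc., 2017.

\bibitem{Vertigan} D. Vertigan, \emph{The computational complexity of Tutte invariants for planar graphs}, SIAM J. Comput. 35 (2005), 690--712.

\bibitem{Vogel} P. Vogel, \emph{Representation of links by braids: a new algorithm}, Comment. Math. Helv. 65 (1990), 104--113.

\bibitem{Welsh} D. J. A. Welsh, \emph{Complexity: Knots, Colourings and Counting}, London Math. Soc. Lecture Note Ser. 186, Cambridge University Press, 1993.

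\end{thebibliography}

\end{document}
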